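\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Critical Noise of the Hegselmann-Krause Model\\ with Its Original Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper locates the phase transition of the mean-field noisy Hegselmann-Krause model in which, as in the original rule, each agent is drawn to the average opinion of its neighbors. On the line, with confidence radius $R$, every solution disperses if and only if the noise satisfies $\sigma^2\ge 2R^2/3$. Below this value there is exactly one stationary probability density up to translation, and it is a single log-concave cluster. On a circle of length at least $6R$, the uniform state attracts every solution if and only if it has no linearly unstable mode. The coexistence region of the much-studied symmetrized model is therefore absent from the original one. No free energy is known for this equation, and the stability proofs rest instead on a sharp inequality between the drift and the Fisher information.
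\end{abstract}

\section{Introduction}

Bounded-confidence systems describe agents who listen only to opinions close to their own, so that the communication graph is produced by the dynamics it controls. In the best known of them, the Hegselmann-Krause (\emph{HK}) model~\cite{HK}, each agent moves toward the average of the opinions within distance $R$ of its own. In continuous time, with independent Wiener processes $W^{(i)}$, the $N$ opinions obey
\begin{equation}\label{SDE}
dx_i=\frac{1}{|\mathcal N_i|}\sum_{j\in\mathcal N_i}(x_j-x_i)\,dt+\sigma\,dW^{(i)}_t,
\qquad \mathcal N_i=\{j:|x_j-x_i|\le R\}.
\end{equation}
Averaging builds clusters and noise erodes them. The basic question is how much noise it takes to rule out clustering from every initial state. As $N\to\infty$, it becomes a question about the Fokker-Planck equation
\begin{equation}\label{PDE}
\rho_t=\frac{\sigma^2}{2}\rho_{xx}-(\rho v)_x,\qquad
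v(x,t)=v[\rho(t)](x):=\frac{\int_{x-R}^{x+R}(y-x)\rho(y,t)\,dy}{\int_{x-R}^{x+R}\rho(y,t)\,dy}.
\end{equation}

Most mathematical work concerns a symmetrized variant, in which $1/|\mathcal N_i|$ is replaced by $1/N$ and the denominator in (\ref{PDE}) disappears. Its linear stability was analyzed in~\cite{GPY,WLEC}: on a circle of length $2\ell\gg R$, the threshold is $\sigma^2\approx 2R^3/3\ell$. Chazelle, Jiu, Li and Wang~\cite{CJLW} proved that the symmetrized equation is well posed and gave the first nonlinear result, a forbidden region for consensus of the form $\sigma^2>\frac{2\ell}{\pi}(2R+R^2/\sqrt3\ell)$. The two thresholds cannot be brought together, because clustered and uniform states coexist over a range of noise levels. This was observed numerically in~\cite{WLEC}, and discontinuous transitions were proved for a closely related potential in~\cite{CGPS,MR}. See~\cite{GGHPS} for the shape of the free energy minimizers and~\cite{GGSP} for the role of boundary conditions.

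The symmetrized equation is a gradient flow, which explains its popularity, and the change of normalization is usually regarded as harmless (see the discussion of~\cite{CFT} in~\cite{CJLW}). Much less is known when the denominator is kept, as it is in~\cite{HK,MT}. Pineda et al.~\cite{PTH} carried out a linear stability analysis for noise in the form of random jumps. The closest work is that of Degond et al.~\cite{DLMT}, who studied a kinetic model with a Gaussian interaction kernel and found, for normalized as well as symmetric rates, explicit Gaussian equilibria below a critical noise level. We know of no global stability result for (\ref{PDE}) and no classification of its steady states.

We pose (\ref{PDE}) on $U=\R$ or on the circle $U=\R/2\ell\Z$ with $R<\ell$. The initial condition $\rho_0$ is a probability density, with finite first moment if $U=\R$. Put
\[
m(\xi)=\frac{\sin\xi-\xi\cos\xi}{\xi^3},\quad m(0)=\frac13,\qquad
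\sigma_c^2=\begin{cases}2R^2/3&\text{on the line,}\\ 2R^2\,m(\pi R/\ell)&\text{on the circle.}\end{cases}
\]
A small perturbation $e^{i\xi x}$ of a constant density grows at the rate $\xi^2(R^2m(R\xi)-\sigma^2/2)$, so $\sigma_c$ is the noise level at which the longest waves become unstable.

\paragraph{Main Results.}
We prove that $\sigma_c$ is the exact threshold of the nonlinear equation, for initial data of any size. On the line, all solutions disperse if $\sigma\ge\sigma_c$. They become Gaussian with variance $(\sigma^2-\sigma_c^2)t$ if $\sigma>\sigma_c$, and spread like $t^{1/4}$, up to a logarithm, if $\sigma=\sigma_c$. For $\sigma<\sigma_c$ there is a unique stationary probability density up to translation. On a circle with $R\le\ell/3$, all solutions converge to the uniform state if and only if $\sigma\ge\sigma_c$, and the transition is continuous. For $R>\ell/3$ we obtain upper and lower bounds on the threshold that do not match. We do not prove that the clustered states attract other solutions.

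Section~\ref{sec:apriori} derives the stability results from an inequality whose form on the line is
\begin{equation}\label{headline}
\int\rho\,v[\rho]^2\,dx\le\Big(\frac{R^2}{3}\Big)^2\int\frac{\rho_x^2}{\rho}\,dx .
\end{equation}
The constant is optimal, as slowly varying densities show. We prove it one confidence window at a time, up to an exact derivative. Trading a cubic term for a quartic one by integration by parts is a familiar device in entropy methods~\cite{EY,JM}.

Section~\ref{sec:existence} shows that (\ref{PDE}) is globally well posed in $L^1$ and is the limit of (\ref{SDE}).

Section~\ref{sec:cluster} treats the clustered phase. Written for $(\log\rho)_x$, the stationary equation turns out to be order preserving and bistable. We can then borrow monotone iteration and sliding from the theory of nonlocal fronts~\cite{DOPT,BFRW,BN}. A conservation law supplies a positive adjoint eigenfunction, which forces every stationary probability density to be log-concave. A similar threshold for the existence of a unique steady state holds in a gradient flow with quadratic diffusion~\cite{BDF}, where the proof also uses a positive eigenfunction. Theorem~\ref{thm:main} collects the results.

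\paragraph{Notation.}
Until Theorem~\ref{thm:main} we measure opinions in units of $R$. Thus $R=1$, $\ell>1$, $|v|\le1$, and the diffusion coefficient is $D=\sigma^2/2R^2$. Functions on the circle are extended periodically. We write $\|\cdot\|_p$ for the norm of $L^p(U)$, and for functions of $y\in[-1,1]$ we set
\[
\av{h}=\frac12\int_{-1}^1h(y)\,dy,\qquad \|h\|^2=\av{h^2},\qquad \E(h)=\av{(1-y^2)h'^2}.
\]
With $\bar\rho(x)=\av{\rho(x+y)}$ and $k(y)=(1-y^2)_+/4$, we have $v=(k*\rho_x)/\bar\rho$, and $m$ is the Fourier transform of $k$. The Fisher information is $I=\int_U\rho_x^2/\rho$. The entropy is $H=\int_U\rho\log\rho$ on the line and $H=\int_U\rho\log(2\ell\rho)$ on the circle. Generic positive constants $c,C$ may depend on $D$, $\ell$ and $\rho_0$, but not on time.

\section{Global Stability via A Priori Estimates}\label{sec:apriori}

We take for granted here three facts that are proved in Section~\ref{sec:existence}. The solution is positive and continuous for $t>0$. Its entropy is finite and locally absolutely continuous for $t>0$, with
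\begin{equation}\label{entropy}
\frac{dH}{dt}=-DI+\int_U\rho_x\,v\,dx.
\end{equation}
Finally,
\begin{equation}\label{smoothing}
\|\rho(t+1)\|_\infty\le C\sup_x\int_x^{x+1}\rho(y,t)\,dy .
\end{equation}

To use (\ref{entropy}) we must bound $v$ in terms of $I$. We will apply the next two lemmas to the restriction $\varphi(y)=\sqrt{\rho(x+y)}$ of $\sqrt\rho$ to one window.

Fix $s\in[0,\pi/3]$, the frequency at which the bound is to be sharp, and note that $s^2\le1.1$. Formulas at $s=0$ are understood as limits. Let $\mathcal H$ be the span of $1,\cos sy,\sin sy$, or of $1,y,y^2$ if $s=0$. For $\varphi\in H^1(-1,1)$, define
\[
\Delta=\min_{h\in\mathcal H}\E(\varphi-h),\qquad \wt\Delta=\min_{h\in\mathcal H}\|\varphi'-h'\|^2 .
\]
They split as $\Delta_e+\Delta_o$ and $\wt\Delta_e+\wt\Delta_o$ according to the even and odd parts of $\varphi$. With $P_2=(3y^2-1)/2$, let
\[
j_0=\av{\cos sy},\quad j_2=-\av{P_2\cos sy},\quad \alpha=\frac{1-j_0}{j_2},\quad
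W=\frac{\sin sy}{s\,m(s)},\quad \wt W=W-3y .
\]
Then $yW\ge0$, $\av{yW}=1$ and $\av{y\wt W}=0$.

Write $\varphi=F+e+o$, where $F=\av\varphi$, $e$ is even with mean zero, and $o$ is odd. We need the following linear functions of $\varphi$:
\begin{gather*}
g=\av{y\varphi},\qquad B=\av{P_2\varphi},\qquad r=o-gW,\qquad e_*=\av{y\wt We},\\
\varphi_c=F-\alpha B,\qquad \eta=\varphi(0)-\varphi_c,\qquad \varphi_w=\av{yW\varphi}=F+2B+e_*,\qquad d=\varphi_c+\varphi_w-2F .
\end{gather*}
The choices of $\alpha$ and $W$ make $\eta$ and $r$ vanish on $\mathcal H$. We also use the product formula for the Bessel function $J_{3/2}$,
\begin{equation}\label{product}
3m(\xi)=\prod_{j\ge1}\Big(1-\frac{\xi^2}{z_j^2}\Big),\qquad \sum_j z_j^{-2}=\frac1{10},
\end{equation}
where $4.49<z_1<z_2<\cdots$ are the positive roots of $\tan z=z$. It gives $3m(s)\ge1-s^2/10\ge0.89$.

\begin{lemma}\label{lem:linear}
We have $2.5\le\alpha\le2.57$ and
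\begin{equation}\label{lin1}
\eta^2\le0.179\,\Delta_e,\quad \|yr\|^2\le0.055\,\Delta_o,\quad |e_*|\le0.075\|e\|,\quad |d|\le0.33\|e\| .
\end{equation}
Moreover, there are numbers $|b|\le0.19$ and $\mu\in[2,3]$, depending only on $s$, such that $d_1=d+b\,e(1)$ and $d_2=o(1)-\mu g$ satisfy
\begin{equation}\label{lin2}
|d_1|\le0.068\,\wt\Delta_e^{1/2},\qquad |d_2|\le0.448\,\wt\Delta_o^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The series $j_2=\frac{s^2}{15}-\frac{s^4}{210}+\cdots$ and $1-j_0-\frac52j_2=\frac{s^4}{280}-\frac{s^6}{7560}+\cdots$ alternate with decreasing terms. Hence $0\le\alpha-\frac52\le\frac{15s^2}{280(1-s^2/14)}<0.07$.

Integration by parts gives $B=\frac12\av{y(1-y^2)\varphi'}$ and $\eta=\av{\kappa\varphi'}$, where $\kappa=-\sgn(y)(1-|y|)+\frac\alpha2y(1-y^2)$. Since $\eta$ vanishes on $\mathcal H$ and on odd functions, the first bound in (\ref{lin1}) follows from Cauchy-Schwarz and
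\[
\av{\kappa^2/(1-y^2)}=2\log2-1-\frac\alpha6+\frac{\alpha^2}{30}\le0.179 .
\]

Next, let $h$ be odd with $\av{yh}=0$. Expand $h=a_3p_3+a_5p_5+\cdots$ in orthonormal Legendre polynomials, so that $\E(h)=\sum n(n+1)a_n^2$. We have $yp_n=\beta_np_{n+1}+\beta_{n-1}p_{n-1}$ with $\beta_n^2\le9/35$ for $n\ge2$. Therefore
\begin{equation}\label{legendre}
\begin{split}
\|yh\|^2&\le\tfrac9{35}\big(a_3^2+(|a_3|+|a_5|)^2+(|a_5|+|a_7|)^2+\cdots\big)\\
&\le\tfrac9{35}\Big(\tfrac52a_3^2+5a_5^2+4\sum_{n\ge7}a_n^2\Big)\le\tfrac3{56}\E(h).
\end{split}
\end{equation}
The function $\wt W$ is $\E$-orthogonal to $y$, so it minimizes $\E(W-\lambda y)$ over $\lambda$. Since $W'=\cos(sy)/m(s)$ and $|\cos sy-\cos(s/\sqrt5)|\le\frac{s^2}2|y^2-\frac15|$,
\[
\E(\wt W)\le\frac{s^4}{4m(s)^2}\av{(1-y^2)(y^2-\tfrac15)^2}=\frac{4s^4}{525\,m(s)^2}\le0.105 .
\]
By (\ref{legendre}), $\|y\wt W\|\le0.075$, which bounds $e_*$. As $|B|\le\|e\|/\sqrt5$, the bound on $d=(2-\alpha)B+e_*$ follows.

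Recall that a projection other than $0$ and the identity on a Hilbert space has the same norm as the complementary projection. On odd functions with the norm $\E^{1/2}$, the projection $o\mapsto gW$ has squared norm $\E(W)/6=1+\E(\wt W)/6\le1.0175$. The complementary projection $o\mapsto r$ annihilates $W$, so $\E(r)\le1.0175\,\Delta_o$. Applying (\ref{legendre}) to $r$ completes the proof of (\ref{lin1}).

Since $\|e\|\le\|e'\|/\pi$, we can write $e_*=\av{q_*\varphi'}$ with $q_*$ odd and $\|q_*\|\le0.075/\pi$. Thus $d=\av{q\varphi'}$ with $q=-\frac{\alpha-2}2y(1-y^2)+q_*$, and
\[
\|q\|\le0.285\sqrt{8/105}+\tfrac{0.075}\pi\le0.103,\qquad
\dist(q,\R y)\le0.285\,\tfrac2{\sqrt{175}}+\tfrac{0.075}\pi\le0.067 .
\]
Also $\|W\|^2\le3+\E(\wt W)/12\le3.01$. Set $b=-\av{qW}$, so that $|b|\le0.19$. Because $e(1)=\av{y\varphi'}$, the functional $d_1$ has the kernel $q-\av{qW}y$. This kernel is odd and orthogonal to $W$, so $d_1$ vanishes on $\mathcal H$. It is the image of $q$ under a projection that annihilates $y$ and has norm $\|y\|\|W\|\le1.002$. Its norm is therefore at most $0.068$.

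Finally, set $\mu=j_0/m(s)$. We have $\mu\le3$ because $3m(s)-j_0=j_2\ge0$, and $\mu\ge3(1-s^2/6)\ge2$. The functional $d_2=\av{(1-\frac\mu2(1-y^2))\varphi'}$ vanishes on $\mathcal H$. Its kernel is even, with squared norm $1-\frac23\mu+\frac2{15}\mu^2\le\frac15$.
\end{proof}

We now turn to the nonlinear quantity. For nearly constant $\varphi$, the number $w$ below is close to $2g$. The lemma isolates the cubic correction and shows that the remaining terms are favorable or controlled by $\Delta$.

\begin{lemma}\label{lem:window}
Let $\varphi\ge0$ and $n=\|\varphi\|>0$. Put $v=\av{y\varphi^2}/n^2$ and $w=\varphi(0)v$. Then
\begin{equation}\label{window}
\frac{w^2}4\le g^2+\frac{2g^2Fd}{n^2}-2.4\,\frac{g^4}{n^2}+0.107\,\Delta .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $n=1$. Put $V=\|e\|^2+\|o\|^2=1-F^2$ and $\zeta=Fd$. By (\ref{lin1}), $|\zeta|\le0.165$ and $\zeta^2\le0.109\|e\|^2$. We have $3g^2\le\|o\|^2$. Since $\varphi\ge0$, we also have $\varphi_w\ge0$ and $g^2\le\|y_+\|^2=1/6$.

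If $\varphi_c<0$, then $0\le\varphi(0)<\eta$, so $w^2/4\le0.045\,\Delta$. Since $1+2\zeta-2.4g^2>0$, (\ref{window}) holds. We may therefore assume $\varphi_c\ge0$. We may also assume $V>0$, since otherwise $w=g=0$.

From $v/2=\av{y(F+e)o}=g\varphi_w+\av{yer}$ we obtain
\[
\frac w2=gX+Y,\qquad X=\varphi_c\varphi_w\ge0,\qquad Y=\frac{\eta v}2+\varphi_c\av{yer}.
\]
Expanding the product gives $X=1+\zeta-L$, where
\begin{equation}\label{L}
L=V+\alpha B(2B+e_*)\ge V+5B^2-0.193|B|\|e\|\ge0.99\,V+4B^2 .
\end{equation}

To estimate $Y$, we first bound $v$. Since $\|y^2-\frac13\|^2=\frac4{45}$,
\[
\|y(F+e)\|^2\le\frac{F^2}3+\frac4{\sqrt{45}}F\|e\|+\|e\|^2\le\frac{F^2}2+\frac{23}{15}\|e\|^2
=\frac12+\frac{31}{30}\|e\|^2-\frac12\|o\|^2 .
\]
Trivially, $\|y(F+e)\|^2\le1-\|o\|^2$ as well. Insert each bound in $v^2/4\le\|y(F+e)\|^2\|o\|^2$ and maximize over $\|o\|$. This shows that $v^2/4-\|o\|^2/2$ is at most $\frac12(\frac{31}{30})^2\|e\|^4$ and at most $\frac1{16}$. Taking the geometric mean,
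\[
v^2/4\le\|o\|^2/2+0.19\|e\|^2 .
\]
Cauchy-Schwarz also gives $\varphi_c^2\|e\|^2\le(F^2+\|e\|^2)(\|e\|^2+\alpha^2B^2)\le\|e\|^2+6.61B^2$. Hence, by (\ref{lin1}) and (\ref{L}),
\[
Y^2\le\Delta\big(0.179\,v^2/4+0.055\,\varphi_c^2\|e\|^2\big)\le\Delta\,(0.09\,V+0.364B^2)\le0.091\,L\Delta .
\]
One more application of Cauchy-Schwarz yields
\[
\frac{w^2}4\le(X+L)\Big(g^2X+\frac{Y^2}L\Big)\le(1+\zeta)g^2X+0.107\,\Delta .
\]
It remains to observe that
\[
(1+\zeta)X=1+2\zeta+\zeta^2-(1+\zeta)L\le1+2\zeta+0.109\|e\|^2-0.826\,V\le1+2\zeta-2.4g^2 .\qedhere
\]
\end{proof}

Now let $\rho$ be a positive probability density on $U$ with $f=\sqrt\rho\in H^1(U)$, so that $I=4\|f_x\|_2^2$. From here on we choose
\[
s=0\ \text{ on the line},\qquad s=\min(\pi/\ell,\pi/3)\ \text{ on the circle}.
\]
Taking $\varphi(y)=f(x+y)$ turns $F,g,n,\Delta,\dots$ into functions of $x$. In particular, $n^2=\bar\rho$, $g=k*f_x$ and $w^2=\rho\,v[\rho]^2$. Put
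\[
\Sigma=m(s)^2\|f_x\|_2^2-\|g\|_2^2,\qquad Q=\Sigma+\int_U\frac{g^4}{n^2}\,dx .
\]

\begin{lemma}\label{lem:symbol}
We have $\Sigma\ge0$, $\int_U\Delta\,dx\le7.82\,\Sigma$ and $\int_U\wt\Delta\,dx\le26\,\Sigma$.
\end{lemma}

\begin{proof}
All three quantities are translation-invariant quadratic forms in $f$. By Plancherel's theorem it suffices to compare their symbols, that is, their values per unit length on $e^{i\xi x}$. The symbols are even and vanish at $\xi=0$, so only $\xi\ge s$ matters.

Let $M=9m^2$ and $u=\xi-s$. The symbol of $\Sigma$ is $\xi^2(M(s)-M(\xi))/9$. Approximating the derivative of $e^{i\xi y}$ by the best multiple of $e^{isy}$, we find that the symbols of $\Delta$ and $\wt\Delta$ are at most
\[
\tfrac23\xi^2\big(1-M(u)\big)\qquad\text{and}\qquad \xi^2\Big(1-\frac{\sin^2u}{u^2}\Big)\le\xi^2\min(u^2/3,1).
\]
We have $M(s)\ge0.792$. If $\xi\le z_1$, comparing factors in (\ref{product}) gives $M(\xi)\le M(s)M(u)$ and $M(u)\le e^{-u^2/5}$. If $\xi>z_1$, then $M(\xi)\le9(1+\xi^2)/\xi^6\le0.024$. In both cases,
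\[
M(s)-M(\xi)\ge0.768\max\big\{1-M(u),\ (1-e^{-3/5})\min(u^2/3,1)\big\}.
\]
The lemma follows, since $6/0.768<7.82$ and $9/(0.768(1-e^{-3/5}))<26$.
\end{proof}

\begin{proposition}\label{prop:ineq}
With $J=m(s)^2I/4$, we have
\begin{equation}\label{ineq}
\int_U\rho\,v[\rho]^2\,dx\le m(s)^2I-0.08\,Q,\qquad Q\ge\frac{J^2}{1+J}.
\end{equation}
In particular, (\ref{headline}) holds.
\end{proposition}

\begin{proof}
The cubic term in (\ref{window}) is nearly an exact derivative. To see this, let
\[
\Psi=\frac{g^3F}{n^2},\qquad Z=\frac{2g^2Fd}{n^2}+\frac{2b}3\Psi_x .
\]
The derivatives we need are
\[
F_x=o(1)=\mu g+d_2,\qquad g_x=e(1),\qquad (n^2)_x=2\big(F+e(1)\big)o(1),
\]
and $b\,e(1)=d_1-d$. The value of $Z$ at a given point is homogeneous of degree two in $f$, so to estimate it we may assume that $n=1$ there. With $K=b(1-2F^2)+2Fd$,
\begin{align*}
Z&=2g^2Fd_1+\tfrac23g^3(\mu g+d_2)(K-2Fd_1)\\
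&=2g^2Fd_1\big(1-\tfrac23\mu g^2\big)+\tfrac23\mu g^4K+\tfrac23g^3d_2K-\tfrac43g^3Fd_1d_2 .
\end{align*}
Since $|d|\le0.33\sqrt{1-F^2}$ and $(1-2F^2)^2+4F^2(1-F^2)=1$, we have $|K|\le(0.19^2+0.33^2)^{1/2}\le0.39$. Using $g^2\le1/6$, Young's inequality and (\ref{lin2}),
\begin{align*}
Z&\le0.78\,g^4+g^2\big(2|d_1|+0.107|d_2|\big)+0.091|d_1d_2|\\
&\le2.38\,g^4+\frac{(2|d_1|+0.107|d_2|)^2}{6.4}+0.091|d_1d_2|
\le2.38\,g^4+(0.0033+0.0014)\wt\Delta .
\end{align*}
Combined with (\ref{window}), this gives the pointwise bound
\[
\frac{w^2}4\le g^2-0.02\,\frac{g^4}{n^2}-\frac{2b}3\Psi_x+0.107\,\Delta+0.005\,\wt\Delta .
\]
Both $\Psi$ and $\Psi_x$ are integrable, so $\int_U\Psi_x=0$. By Lemma~\ref{lem:symbol},
\[
\int_Uw^2\le4\|g\|_2^2+4(0.97)\Sigma-0.08\int_U\frac{g^4}{n^2}=m(s)^2I-0.12\,\Sigma-0.08\int_U\frac{g^4}{n^2},
\]
which proves the first inequality.

For the second, put $G=\|g\|_2^2\in[0,J]$. Since $\int_Un^2=1$, Cauchy-Schwarz gives $Q\ge J-G+G^2$. This is at least $J^2$ if $J\le\frac12$ and at least $J-\frac14$ otherwise, hence at least $J^2/(1+J)$.
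\end{proof}

We return to the evolution. By Young's inequality, $\int\rho_xv\le\frac12m(s)I+\frac1{2m(s)}\int\rho v^2$. Since $m(s)\le1/3$, (\ref{entropy}) and (\ref{ineq}) imply
\begin{equation}\label{decay}
\frac{dH}{dt}\le-\big(D-m(s)\big)I-\frac Q{10},\qquad \frac Q{10}\ge\frac{c_0I^2}{1+I},
\end{equation}
with an absolute constant $c_0>0$. This settles the periodic problem.

\begin{theorem}\label{thm:circle}
Let $U$ be the circle and $s=\min(\pi/\ell,\pi/3)$. If $D\ge m(s)$, then for $t\ge1$,
\[
H(t)\le H(1)\,e^{-2(\pi/\ell)^2(D-m(s))(t-1)}\qquad\text{and}\qquad H(t)\le C/t .
\]
If $0<m(s)-D\le c_0/4$, then $\limsup_{t\to\infty}H(t)\le\frac{2\ell^2}{\pi^2c_0}(m(s)-D)$.
\end{theorem}

\begin{proof}
The sharp logarithmic Sobolev inequality on the circle states that $I\ge2(\pi/\ell)^2H$~\cite{EY}. For $D\ge m(s)$, the first term in (\ref{decay}) gives the exponential bound. The second gives $H'\le-cH^2/(1+H)$, hence $H\le C/t$.

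Now let $\epsilon=m(s)-D\in(0,c_0/4]$. Whenever $H\ge2\ell^2\epsilon/(\pi^2c_0)$, we have $I\ge4\epsilon/c_0$. Then $c_0I/(1+I)\ge2\epsilon$, and so $H'\le-\epsilon I\le-4\epsilon^2/c_0$. The last claim follows.
\end{proof}

On the line the entropy is unbounded below, and its decay does not by itself prevent part of the mass from staying in a cluster. We must also control how fast the rest can escape.

\begin{theorem}\label{thm:line}
Let $U=\R$ and $D\ge1/3$. Then $\|\rho(t)\|_\infty\to0$ as $t\to\infty$. Moreover:

(i) If $D>1/3$, then $\sqrt t\,\rho(\sqrt t\,x,t)$ converges weakly to the centered Gaussian density of variance $2(D-1/3)$.

(ii) If $D=1/3$, then $c\,t^{1/4}\le\int|x|\rho(x,t)\,dx\le C\,t^{1/4}(\log t)^{3/4}$ for $t\ge2$.
\end{theorem}

\begin{proof}
Let $t\ge2$ and $S(t)=\int|x|\rho\,dx$. Put $\gamma=1/2$ in case (i) and $\gamma=1/4$ in case (ii). The two-sided exponential density minimizes $\int h\log h$ for given mass and first absolute moment. Hence every $h\ge0$ with mass $a\le1$ and $\int|x|h\le S$ satisfies
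\begin{equation}\label{maxent}
\int h\log h\ge-a\log S-C .
\end{equation}
The drift is bounded, so $S(t)\le Ct$. Integrating (\ref{decay}) and using (\ref{maxent}), we get
\begin{equation}\label{total}
\int_1^t\big((D-\tfrac13)I+Q\big)\,dt'\le C\log t .
\end{equation}
In the other direction, $e^H\le\|\rho\|_\infty\le\frac12\|\rho_x\|_1\le\frac12\sqrt I$. Since $H\le H(1)$ for times larger than $1$, (\ref{decay}) gives $H'\le-ce^{H/\gamma}$. Therefore
\begin{equation}\label{Hupper}
H(t)\le-\gamma\log t+C,
\end{equation}
and $S(t)\ge ct^\gamma$ by (\ref{maxent}).

Next we compare the equation with its linearization. It can be written as
\begin{equation}\label{linearized}
\rho_t=D\rho_{xx}-k*\rho_{xx}-E_x,\qquad E=(\rho-\bar\rho)v=(f-n)(f+n)v .
\end{equation}
We have $\|fv\|_2^2\le I$ by (\ref{ineq}). Also $n|v|\le2\|o\|$, so $\|nv\|_2^2\le CI$. Since $s=0$, we have $\|o\|^2=3g^2+\|r\|^2$, and hence
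\[
|f-n|\le|f-F|+\frac{\|e\|^2+\|o\|^2}n\le|f-F|+\|e\|+\|r\|+\frac{3g^2}n .
\]
The quantities $f-F$, $e$ and $r$ are linear in $\varphi$ and vanish when $\varphi$ is affine. The symbols of their squared norms are therefore $O(\min(\xi^4,1))$, whereas the symbol of $\Sigma$ is at least $c\min(\xi^4,\xi^2)$. It follows that $\|f-n\|_2^2\le CQ$ and $\|E\|_1\le C\sqrt{QI}$.

In case (i) we use $Q\le CI$, which holds because $g^2\le n^2/6$. In case (ii) we use $I\le C(\sqrt Q+Q)$, which gives $\|E\|_1\le C(Q^{3/4}+Q)$. By (\ref{total}) and H\"older's inequality,
\begin{equation}\label{error}
\int_1^t\|E\|_1\,dt'\le\begin{cases}C\log t&\text{in case (i),}\\ C\,t^{1/4}(\log t)^{3/4}&\text{in case (ii).}\end{cases}
\end{equation}

In case (i), take the Fourier transform of (\ref{linearized}). As $m\le1/3<D$,
\[
\big|\hat\rho(\xi,t)-e^{-\xi^2(D-m(\xi))(t-1)}\hat\rho(\xi,1)\big|\le C|\xi|\log t .
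\]
Replacing $\xi$ by $\xi/\sqrt t$ and applying L\'evy's continuity theorem proves (i).

In both cases, test (\ref{linearized}) with $\psi=(x^2+\Lambda^2)^{1/2}$. The kernel $k$ is even with integral $1/3$, so $|k*\psi''-\psi''/3|\le C\Lambda^{-3}$. Thus
\[
\frac d{dt}\int\psi\rho\le\frac{D-1/3}\Lambda+\frac C{\Lambda^3}+\|E\|_1 .
\]
Integrate over $[1,t]$, choose $\Lambda=t^\gamma$, and use (\ref{error}). This gives $S(t)\le Ct^\gamma(\log t)^{3/4}$ and completes the proof of (ii).

Finally, suppose that $\rho(t)$ gives mass $a$ to some unit interval. Apply Jensen's inequality on that interval and (\ref{maxent}) on its complement. For large $t$,
\[
H(t)\ge-(1-a)\gamma\log t-\log\log t-C .
\]
Comparison with (\ref{Hupper}) shows that $a\le C\log\log t/\log t$. By (\ref{smoothing}), $\|\rho(t)\|_\infty\to0$.
\end{proof}

\subsection*{Physical Significance of Theorems~\ref{thm:circle} and~\ref{thm:line}}

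On large scales, local averaging acts as a negative diffusivity $-R^2/3$. The theorems say that no arrangement of opinions can use the attraction more effectively than long waves do. Once the noise overcomes those waves, even a population that starts in near-perfect consensus dissolves. On a circle with $R\le\ell/3$ there is also no hysteresis. Slightly below $\sigma_c$, every solution ends up within $L^1$ distance $O(\sqrt{\sigma_c-\sigma})$ of the uniform state, by Theorem~\ref{thm:circle} and Pinsker's inequality.

The symmetrized model has the same linearization at the uniform state, after rescaling time and noise, but its nonlinear behavior is different. There the pull on an agent is proportional to the mass in its window. That mass is about $\ell/R$ times larger in a cluster than in the uniform state, which lets clusters survive far above the linear threshold. On the line, on the other hand, the symmetrized model has no stationary probability density at any noise level, because such a density would be the exponential of a bounded function. The choice of normalization thus changes the phase diagram on both domains.

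\section{Existence and Uniqueness}\label{sec:existence}

We now justify the facts assumed in Section~\ref{sec:apriori}. The denominator of $v$ can be arbitrarily small, but the flux $\rho v$ is well behaved. We set $v=0$ where $\bar\rho=0$.

\begin{lemma}\label{lem:lip}
For nonnegative $\rho,\tilde\rho\in L^1(U)$, we have $\|\rho\,v[\rho]-\tilde\rho\,v[\tilde\rho]\|_1\le5\|\rho-\tilde\rho\|_1$.
\end{lemma}

\begin{proof}
Along the segment joining the two densities, the derivative of the flux in the direction $h=\tilde\rho-\rho$ is
\[
h(x)v(x)+\frac{\rho(x)}{2\bar\rho(x)}\int_{x-1}^{x+1}\big(y-x-v(x)\big)h(y)\,dy,
\]
where $\rho$ now denotes the current point of the segment. If $x$ lies in a unit interval, then $2\bar\rho(x)$ is at least the mass of that interval. Hence $\int_{y-1}^{y+1}\rho/(2\bar\rho)\,dx\le2$ for every $y$. Since $|y-x-v|\le2$, the derivative has $L^1$ norm at most $(1+4)\|h\|_1$.
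\end{proof}

By a solution of (\ref{PDE}) we mean a nonnegative $\rho\in C([0,\infty);L^1(U))$ satisfying Duhamel's formula
\begin{equation}\label{duhamel}
\rho(t)=e^{tD\partial_x^2}\rho_0-\int_0^t\partial_xe^{(t-t')D\partial_x^2}(\rho v)(t')\,dt' .
\end{equation}
We will use Aronson's theorem~\cite{Ar} in the following form. If $\beta$ is measurable and $|\beta|\le1$, then the equation $u_t=Du_{xx}-(\beta u)_x$ on $\R$ has a continuous fundamental solution $\Gamma$. Over a time lapse $\tau\le1$, it satisfies
\begin{equation}\label{aronson}
C^{-1}\tau^{-1/2}e^{-C(x-y)^2/\tau}\le\Gamma\le C\tau^{-1/2}e^{-(x-y)^2/C\tau},
\end{equation}
with $C$ depending only on $D$. The periodic case follows by summing over translates.

\begin{theorem}\label{thm:wellposed}
For every probability density $\rho_0$, equation (\ref{PDE}) has a unique solution. For $t>0$ it is a positive, bounded, continuous probability density, and (\ref{smoothing}) holds. If $U$ is the circle or $\rho_0$ has a finite first moment, then (\ref{entropy}) holds as well.
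\end{theorem}

\begin{proof}
Replace the flux in (\ref{duhamel}) by $\rho_+v[\rho_+]$, which is globally Lipschitz on $L^1$ by Lemma~\ref{lem:lip}. The operator $\partial_xe^{tD\partial_x^2}$ has norm at most $Ct^{-1/2}$ on $L^1$. The contraction principle therefore gives a unique global solution, and mass is conserved. This solution also solves the linear equation with drift $\beta=v[\rho_+]\mathbf 1_{\{\rho>0\}}$. Duhamel's formula for the linear equation has only one solution, so $\rho$ is obtained by integrating $\Gamma$ against $\rho_0$. Positivity, continuity, boundedness and (\ref{smoothing}) follow from (\ref{aronson}). So does the propagation of a finite first moment, which makes $H(t)$ finite for $t>0$.

Let $0<t_0<t_1$. On $[t_0,t_1]$ the flux is bounded in $L^2$, so $\rho\in L^2(t_0,t_1;H^1)$ and $\rho_t\in L^2(t_0,t_1;H^{-1})$. The chain rule and conservation of mass give
\[
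\Big[\int_U\big((\rho+\epsilon)\log(\rho+\epsilon)-\epsilon\log\epsilon\big)dx\Big]_{t_0}^{t_1}
=\int_{t_0}^{t_1}\!\!\int_U\frac{-D\rho_x^2+\rho v\rho_x}{\rho+\epsilon}\,dx\,dt .
\]
As $\epsilon\to0$, the left side tends to $H(t_1)-H(t_0)$. Young's inequality and monotone convergence show that $\int_{t_0}^{t_1}I\,dt<\infty$. Dominated convergence then yields (\ref{entropy}).
\end{proof}

\begin{proposition}\label{prop:meanfield}
Let $\nu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ be the empirical measure of (\ref{SDE}). If $\nu^N_0\to\rho_0\,dx$ weakly in probability, then $\nu^N_t\to\rho(t)\,dx$ weakly in probability, locally uniformly in $t$.
\end{proposition}

\begin{proof}
The drift of agent $i$ is $v[\nu^N_t](x_i)$. It is bounded, so (\ref{SDE}) has a weak solution by Girsanov's theorem. For the same reason, on bounded time intervals the laws of the paths $\nu^N$ and of the fluxes $j^N=v[\nu_t^N]\nu^N_t\,dt$ are tight. By It\^o's formula, $\partial_t\nu^N=D\partial_x^2\nu^N-\partial_xj^N$ holds against each test function, up to a martingale of variance $O(1/N)$.

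Pass to a subsequence that converges almost surely in a Skorokhod representation. The limit satisfies $\partial_t\nu=D\partial_x^2\nu-\partial_x(\beta\nu)$ with $|\beta|\le1$. By Duhamel's formula and (\ref{aronson}), $\nu_t$ has a positive continuous density for $t>0$. Weak convergence to such a measure implies that $v[\nu^N_t]\to v[\nu_t]$ locally uniformly. Hence $\beta=v[\nu_t]$, and Theorem~\ref{thm:wellposed} identifies the limit.
\end{proof}

\section{The Clustered Phase}\label{sec:cluster}

It remains to show that the thresholds of Section~\ref{sec:apriori} cannot be lowered and to describe the steady states below them. The drift does not change when $\rho$ is multiplied by a constant, so it depends only on $p=\rho_x/\rho$.

For a bounded measurable $p$ on $\R$, let $Y$ be a random variable on the window $(x-1,x+1)$ with density proportional to $\exp\int_0^yp$. Put $Tp(x)=\mathbb EY-x$. Then $v[\rho]=Tp$, and stationary solutions with zero flux correspond to solutions of
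\begin{equation}\label{fixed}
Dp=Tp .
\end{equation}
Differentiation gives
\begin{equation}\label{tau}
\frac d{d\theta}\Big|_{\theta=0}T(p+\theta q)(x)=\int\tau_p(x,z)q(z)\,dz,\qquad \tau_p(x,z)=\Cov(Y,\mathbf 1_{\{Y>z\}}).
\end{equation}
The kernel $\tau_p$ is positive for $|z-x|<1$ and zero elsewhere, and $\int\tau_p(x,z)\,dz=\Var Y$. Thus $T$ is order preserving. It commutes with translations and preserves oddness, and $|Tp|<1$. We also record that $v=Tp$ satisfies
\begin{equation}\label{vprime}
1+v'(x)=\frac{(1-v(x))\rho(x+1)+(1+v(x))\rho(x-1)}{2\bar\rho(x)}>0 .
\end{equation}

On constants, $T\lambda=\mathcal L(\lambda):=\coth\lambda-1/\lambda$. This function is odd, bounded and strictly concave on $(0,\infty)$, with $\mathcal L'(0)=1/3$. Consequently $D\lambda=\mathcal L(\lambda)$ has a positive root if and only if $D<1/3$. The root is then unique, and $\mathcal L'(\lambda)<D$.

We first construct steady states. In the next two statements, $\ell=\infty$ stands for the line.

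\begin{lemma}\label{lem:odd}
Let $p,\tilde p$ be bounded and odd, and $2\ell$-periodic if $\ell<\infty$. If $p\le\tilde p$ on $(0,\ell)$, then $Tp\le T\tilde p$ on $(0,\ell)$.
\end{lemma}

\begin{proof}
Let $q=\tilde p-p$ and $A_z=\{y:\dist(y,2\ell\Z)>z\}$, where $2\ell\Z=\{0\}$ on the line. Then $\int_0^yq=\int_0^\ell q(z)\mathbf 1_{A_z}(y)\,dz$. Differentiating along the segment from $p$ to $\tilde p$, we see that it suffices to prove $\Cov(Y,\mathbf 1_{A_z}(Y))\ge0$ for $x,z\in(0,\ell)$, when the underlying density is even and periodic.

By (\ref{vprime}), the map $x\mapsto\mathbb EY$ is increasing, and by symmetry it fixes $0$ and $\ell$. Hence $0\le\mathbb EY\le\ell$. There are three cases. If $x-1<-z$, the part of the window outside $A_z$ is $[-z,z]$, on which $Y$ has conditional mean $0$. If $x+1>2\ell-z$, the part of the window inside $A_z$ is $(z,2\ell-z)$, on which $Y$ has conditional mean $\ell$. Otherwise $\mathbf 1_{A_z}(Y)=\mathbf 1_{\{Y>z\}}$. The covariance is nonnegative in each case.
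\end{proof}

\begin{proposition}\label{prop:exist}
If $D<m(\pi/\ell)$, then (\ref{PDE}) has a stationary probability density that is even, nonconstant, and nonincreasing on $(0,\ell)$.
\end{proposition}

\begin{proof}
On the circle, put $\ell_0=\ell$. On the line, choose a finite $\ell_0>1$ with $m(\pi/\ell_0)>D$. Let $q_\epsilon=-\epsilon\sin(\pi x/\ell_0)$. Then $Tq_\epsilon=m(\pi/\ell_0)q_\epsilon+O(\epsilon^2)$ in $C^1$, and $Tq_\epsilon$ vanishes at $0$ and $\ell_0$ by symmetry. Hence $Tq_\epsilon\le Dq_\epsilon$ on $(0,\ell_0)$ for some small $\epsilon<1/D$.

Let $q=q_\epsilon$ on the circle and $q=q_\epsilon\mathbf 1_{(-\ell_0,\ell_0)}$ on the line. In both cases $Tq\le Dq$ on $(0,\ell)$. On the line, this follows by using Lemma~\ref{lem:odd} to compare $q$ with $0$ and with $q_\epsilon\mathbf 1_{(-2\ell_0,2\ell_0)}$.

Let $p_0$ be the odd (periodic) function equal to $-1/D$ on $(0,\ell)$, and put $p_{j+1}=Tp_j/D$. By Lemma~\ref{lem:odd} and induction, $p_j\le p_{j+1}\le q$ on $(0,\ell)$. By dominated convergence, the pointwise limit $p$ solves (\ref{fixed}). It is odd and satisfies $p\le q$ on $(0,\ell)$. So $\rho=\exp\int_0^xp$ is a stationary solution of the required shape, periodic if $\ell<\infty$.

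On the line we must check that $\rho$ is integrable. The function $p_0$ is nonincreasing on $\R$. This property passes to each $p_j$, because $T$ is order preserving and commutes with translations. Hence $p\le p(\ell_0/2)\le-\epsilon$ on $[\ell_0/2,\infty)$, and $\rho$ can be normalized.
\end{proof}

We now classify the stationary states on the line, assuming neither symmetry nor any rate of decay. Since the interaction is not reciprocal, we also allow them to travel.

\begin{proposition}\label{prop:logconcave}
Let $\rho$ be a probability density on $\R$, and suppose that $\rho(x-\omega t)$ solves (\ref{PDE}). Then $\omega=0$ and $D<1/3$. Moreover, $p=\rho'/\rho$ solves (\ref{fixed}), satisfies $p'<0$, and tends to $\mp\lambda$ at $\pm\infty$, where $\lambda$ is the positive root of $D\lambda=\mathcal L(\lambda)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:wellposed}, $\rho$ is positive, bounded and continuous. The function $D\rho'-\rho v+\omega\rho$ is constant, and the constant is zero because $\rho$ is integrable. Thus $Dp=v-\omega$. It follows that $p$ is bounded and, by (\ref{vprime}), has a bounded continuous derivative.

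Convolution with an even kernel is symmetric and differentiation is antisymmetric. Hence \emph{every} positive $\rho\in L^1\cap L^\infty$ with bounded logarithmic derivative $p$ satisfies
\begin{equation}\label{conservation}
\int\rho\bar\rho\,(Dp-Tp)\,dx=D\int\bar\rho\,\rho'\,dx-\int\rho\,(k*\rho')\,dx=0 .
\end{equation}
For our solution this reads $\omega\int\rho\bar\rho=0$. So $\omega=0$ and (\ref{fixed}) holds.

Next let $q$ be continuous with compact support. Apply (\ref{conservation}) to $\rho\exp(\theta\int_0^xq)$ and differentiate at $\theta=0$. The factor $D(p+\theta q)-T(p+\theta q)$ is supported in a fixed compact set and vanishes at $\theta=0$, so only this factor needs to be differentiated. By (\ref{tau}), and since $q$ is arbitrary,
\begin{equation}\label{adjoint}
\int\rho(x)\bar\rho(x)\tau_p(x,z)\,dx=D\rho(z)\bar\rho(z)\qquad\text{for a.e. }z .
\end{equation}
On the other hand, differentiating (\ref{fixed}) under translations gives $Dp'(x)=\int\tau_p(x,z)p'(z)\,dz$. Therefore
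\[
D|p'(x)|\le\int\tau_p(x,z)|p'(z)|\,dz .
\]
By (\ref{adjoint}), the two sides have the same finite integral against $\rho\bar\rho$. They are continuous, so they agree everywhere. In particular, if $p'(x)=0$, then $p'$ vanishes on the whole window around $x$. The zero set of $p'$ is thus open and closed. Since $\rho$ is integrable, $p$ is neither constant nor increasing, so $p'<0$ everywhere.

The limits of $p$ at $\pm\infty$ are constant solutions of (\ref{fixed}). Integrability of $\rho$ forces $p(+\infty)<0<p(-\infty)$. Hence $D<1/3$ and $p(\pm\infty)=\mp\lambda$.
\end{proof}

\begin{proposition}\label{prop:unique}
Any two stationary probability densities on $\R$ are translates of each other.
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be their logarithmic derivatives, and put $q_h=p_1(\cdot+h)-p_2$. By Proposition~\ref{prop:logconcave}, $q_h$ tends to zero at infinity and is decreasing in $h$. By (\ref{fixed}) and (\ref{tau}),
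\begin{equation}\label{slide}
Dq_h(x)=\int\bar\tau_h(x,z)q_h(z)\,dz,
\end{equation}
where $\bar\tau_h$ is the average of $\tau_p$ over the segment from $p_2$ to $p_1(\cdot+h)$.

For $p\equiv\pm\lambda$ we have $\Var Y=\mathcal L'(\lambda)<D$. By continuity, there is $A>0$ such that $\int\bar\tau_h(x,z)\,dz<D$ whenever $x$ and $x+h$ are both larger than $A$ or both smaller than $-A$. Call such an $x$ a \emph{tail point}. By (\ref{slide}), $q_h$ cannot attain a positive maximum at a tail point.

Let $h$ be large and suppose that $q_h(x)>0$. If $x\le-h/2$, then $p_1(x+h)>p_2(-h/2)>p_1(-A)$, so $x+h<-A$. If $x>-h/2$, then $p_2(x)<p_1(h/2)<p_2(A)$, so $x>A$. Either way $x$ is a tail point. Hence $q_h\le0$ for large $h$. This fails for very negative $h$, so there is a least $h_*$ with $q_{h_*}\le0$.

Suppose that $q_{h_*}<0$ everywhere. For $h$ slightly below $h_*$, we would then have $q_h<0$ on $|x|\le A+|h_*|+1$. The positive maximum of $q_h$ would lie at a tail point, which is impossible. So $q_{h_*}$ has a zero. By (\ref{slide}) it vanishes on the window around each of its zeros, and hence identically.
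\end{proof}

We can now restore the original units and state the results of the paper together.

\begin{theorem}\label{thm:main}
Let $\rho_0$ be a probability density, with finite first moment if $U=\R$. Equation (\ref{PDE}) has a unique solution $\rho$, which is the mean-field limit of (\ref{SDE}). The following statements hold.

(i) (Dispersion) Let $U=\R$ and $\sigma^2\ge2R^2/3$. Then $\|\rho(t)\|_\infty\to0$. If the inequality is strict, $\sqrt t\,\rho(\sqrt t\,x,t)$ converges weakly to the centered Gaussian density of variance $\sigma^2-2R^2/3$. In the case of equality, $\int|x|\rho\,dx$ lies between $ct^{1/4}$ and $Ct^{1/4}(\log t)^{3/4}$ for $t\ge2$.

(ii) (Consensus) Let $U=\R$ and $\sigma^2<2R^2/3$. Up to translation there is exactly one stationary probability density, and no probability density travels rigidly at nonzero speed. The stationary density is symmetric and strictly log-concave. Its tails are $e^{-(\lambda/R+o(1))|x|}$, where $\lambda>0$ solves $\sigma^2\lambda=2R^2(\coth\lambda-1/\lambda)$.

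(iii) (Exact forbidden region) Let $U=\R/2\ell\Z$ with $R\le\ell/3$. Then $\rho(t)\to1/2\ell$ in $L^1$ for every $\rho_0$ if and only if $\sigma^2\ge\sigma_c^2=2R^2m(\pi R/\ell)$. For $\sigma>\sigma_c$ the convergence is exponential, at a rate no smaller than that of the linearized equation. As $\sigma\uparrow\sigma_c$, we have $\limsup_{t\to\infty}\|\rho(t)-1/2\ell\|_1=O(\sqrt{\sigma_c-\sigma})$, uniformly in $\rho_0$.

(iv) (Short circles) If $\ell/3<R<\ell$, then every solution converges to $1/2\ell$ when $\sigma^2\ge2R^2m(\pi/3)$, and a nonuniform steady state exists when $\sigma<\sigma_c$.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:wellposed} together with Proposition~\ref{prop:meanfield}. Part (i) is Theorem~\ref{thm:line}. Part (ii) follows from Propositions~\ref{prop:exist}, \ref{prop:logconcave} and~\ref{prop:unique}. Parts (iii) and (iv) follow from Theorem~\ref{thm:circle}, Pinsker's inequality and Proposition~\ref{prop:exist}.
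\end{proof}

\end{document}
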